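\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\def\Z{{\bf Z}}
\def\C{{\bf C}}
\def\P{{\bf P}}
\def\bS{\mathbb{S}}
\def\bQ{\mathsf{Q}}
\def\cO{\mathscr{O}}
\def\cU{\mathscr{U}}
\def\cF{\mathscr{F}}
\def\cK{\mathscr{K}}
\def\cI{\mathscr{I}}
\def\cP{\mathscr{P}}
\def\cR{\mathscr{R}}
\def\CS{\mathsf{C}\Sigma}
\DeclareMathOperator{\Gr}{\mathsf{Gr}}
\DeclareMathOperator{\LGr}{\mathsf{LGr}}
\DeclareMathOperator{\Spin}{Spin}
\DeclareMathOperator{\Sym}{\mathsf S}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\ch}{ch}

\numberwithin{equation}{section}
\newtheorem{lemm}{Lemma}[section]
\newtheorem{theo}[lemm]{Theorem}
\newtheorem{coro}[lemm]{Corollary}
\newtheorem{prop}[lemm]{Proposition}
\theoremstyle{remark}
\newtheorem{defi}[lemm]{Definition}

\begin{document}

\title[Spin Gushel--Mukai varieties]{Spin Gushel--Mukai varieties: rationality and the Torelli problem}
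\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We solve the rationality problem for smooth spin Gushel--Mukai varieties (quadratic sections of linear sections of the cone over the spinor tenfold) in dimension~5 and in dimensions at least~7. The fivefolds are never rational, as Kuznetsov and Perry predicted, and not even ruled. From dimension~7 on, they are all rational.

We describe these varieties by Lagrangian subspaces in a half-spin representation of $\Spin(12)$. This shows that both the Hodge-theoretic and the categorical generic Torelli theorems fail for the fivefolds: a general one belongs to a set of 14784 pairwise non-isomorphic fivefolds with equivalent Kuznetsov components and isomorphic polarized integral Hodge structures.
\end{abstract}

\maketitle

\section{Introduction}

The subject of this article is the class of spin Gushel--Mukai (spin GM) varieties introduced by Kuznetsov and Perry in \cite{KP}. They are the {\em intersections, of the expected dimension, of the cone over the spinor tenfold $\Sigma\subset\P^{15}$ with a linear space and a quadric.} A smooth one has degree~24 and dimension $n\le 10$, and for $n\ge4$ it is a Fano variety of index $n-3$. Its derived category then has a distinguished component $\cK(X)$, which for odd $n$ is a Calabi--Yau category of dimension~3. The ninefolds had appeared earlier in the work of Iliev and Manivel on Fano manifolds of Calabi--Yau type (\cite{IM2}).

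Kuznetsov and Perry conjectured that a spin GM fivefold $X$ can be rational only if $\cK(X)$ is the derived category of a Calabi--Yau threefold. They showed that the latter never happens for smooth~$X$, and so predicted that all smooth spin GM fivefolds are irrational; they also found rational nodal ones (\cite[Section~1.6]{KP}). In dimension~4, a very general spin GM variety was recently shown to be irrational in \cite{ACG}.

Our first main result settles the rationality problem in all the Calabi--Yau cases: {\em no smooth spin GM fivefold is ruled} (Theorem~\ref{th-irr}), and {\em every smooth spin GM variety of dimension at least~$7$ is rational} (Theorem~\ref{th-rat}). Smooth rational examples exist in dimension~6 as well (Proposition~\ref{prop-proj}), but we do not decide whether a general sixfold is rational.

Our second main result answers the Torelli problem in the negative: {\em a general spin GM fivefold is one of $14784$ pairwise non-isomorphic smooth spin GM fivefolds with equivalent categories~$\cK$ and isomorphic polarized Hodge structures on $H^5(-,\Z)$} (Theorem~\ref{th-torelli}). The equivalences come from the duality theorem of \cite{KP}. What we add is that a general fivefold has duals of its own dimension, their number, and the fact that they are distinct. In the related counterexamples of \cite{OR} and \cite{Ma}, the construction gives a general variety one partner. We do not prove that our $14784$ fivefolds make up a whole fiber of the period map.

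In Section~\ref{sec-lag}, we attach spin GM varieties to a Lagrangian subspace $A$ of a 32-dimensional half-spin representation and a point of a 10-dimensional quadric. The model for this is the correspondence between GM varieties and the sextics of Eisenbud--Popescu--Walter and O'Grady, found by Iliev and Manivel (\cite{IM1}) and completed by Debarre and Kuznetsov (\cite{DK}). From \cite{DK} we take the dictionary between quadrics and Lagrangian subspaces, and the use of excess conormal bundles to recover an embedding. Fivefolds correspond to a degeneracy locus of codimension exactly~10, and we compute its length. The Torelli statement follows in Section~\ref{sec-torelli}.

In Section~\ref{sec-rat}, we use the same locus to find a Fano threefold of genus~7 in a general spin GM variety of dimension at least~7, and we project from it. The argument follows \cite[Proposition~4.2]{DK}, with a theorem of Kuznetsov and Prokhorov in the role of Enriques' theorem on quintic del Pezzo surfaces.

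In Section~\ref{sec-irr}, we compute the small quantum cohomology of the fivefolds and deduce that they are not ruled. This part depends on the preprints \cite{I1,I2,KKPY} on blow ups and Hodge atoms. The irrationality criterion we use is that of \cite[Theorems~5.6 and~5.8]{At}, where it is applied to intersections of a quadric and a cubic in~$\P^7$. Appendix~\ref{app} contains a proof of the statement on threefolds behind this criterion.

\subsection{Notation and conventions}
We work over $\C$, and $\P(V)$ is the space of lines in~$V$. A variety is {\sf ruled} if it is birationally isomorphic to a product with~$\P^1$.

We fix a 10-dimensional quadratic space $V_{10}$ and a half-spin representation $S$ of $\Spin(10)$. We use the following standard facts on the closed orbit $\Sigma\subset\P(S)=\P^{15}$ (see \cite{Mu}). It parameterizes one family of maximal isotropic subspaces $\cU_x\subset V_{10}$. It has degree~12 and index~8, with $T_\Sigma=\bigwedge^2\cU^\vee$ and $\det(\cU)=\cO(-2)$. It is arithmetically Cohen--Macaulay, and its ideal is generated by quadratic forms $q_u$, for $u\in V_{10}$, which form the only copy of $V_{10}$ in $\Sym^2\!S^\vee$. The quadric $q_u$ is singular at $x\in\Sigma$ if and only if $u\in\cU_x$. For $u\neq0$ isotropic, $\Sigma_u:=\{x\in\Sigma\mid u\in\cU_x\}$ is a 6-dimensional quadric in a~$\P^7$.

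\section{Spin GM varieties and Lagrangian subspaces}\label{sec-lag}

\subsection{Spin GM varieties and their hulls}
Let $\CS\subset\P(S\oplus\C)$ be the cone over~$\Sigma$. We also regard the $q_u$ as forms on $S\oplus\C$.

\begin{defi}
Let $\cP_n$ be the variety of pairs $(W,q)$, where $W\subset S\oplus\C$ has dimension $n+7$ and $q\in\Sym^2\!W^\vee$. The scheme
\begin{equation*}
X=\CS\cap\P(W)\cap\{q=0\}
\end{equation*}
is a {\sf spin GM variety} if it has dimension~$n$. It is {\sf ordinary} if the projection $W\to S$ is injective.
\end{defi}

Since $\cP_n$ is irreducible, the smooth spin GM varieties of dimension $n$ form one irreducible family, whose general member is ordinary. We write $H$ for the hyperplane class. For ordinary~$X$, we identify $W$ with its image in $S$ and call $M:=\Sigma\cap\P(W)$ the {\sf hull} of~$X$. The next lemma shows that the hull is intrinsic.

\begin{lemm}\label{lem-hull}
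Let $X\subset\P(W)$ and $X'\subset\P(W')$ be smooth ordinary spin GM fivefolds with smooth hulls $M$ and $M'$.
\begin{itemize}
\item[\rm(a)] We have $\bigcap_{x\in X}\cU_x=0$ and $\sum_{x\in X}\cU_x=V_{10}$.
\item[\rm(b)] If $X\simeq X'$, the subspaces $W$ and $W'$ of $S$ are conjugate under $\Spin(10)$.
\end{itemize}
\end{lemm}

\begin{proof}
The variety $X$ is cut out by a regular sequence in the Cohen--Macaulay coordinate ring of~$\Sigma$. Hence $H^0(X,\cO_X(H))=W^\vee$, and the space of quadrics in $\P(W)$ containing $X$ is $V_{10}\oplus\C q$.

(a) If $u\ne0$ lies in all the $\cU_x$, then $X\subset\Sigma_u\subset\P^7$, whereas $X$ spans $\P(W)=\P^{11}$. This proves the first equality. The second follows from $\cU_x^\perp=\cU_x$.

(b) At a point $x\in M$, the intersection $\Sigma\cap\P(W)$ is transverse, so $q_u\vert_W$ is singular at $x$ if and only if $u\in\cU_x$. If $x\in X$, the differential of $q$ at $x$ is not a combination of those of the $q_u\vert_W$, because $X$ is smooth. Thus $\cU_x$ is the space of all quadrics containing $X$ and singular at~$x$. In the language of \cite[Appendix~A]{DK}, $\cU\vert_X$ is the twisted excess conormal bundle.

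By the Lefschetz theorem, $\Pic(X)=\Z H$. An isomorphism $\phi\colon X\to X'$ therefore comes from a linear isomorphism $W\to W'$, which identifies the spaces of quadrics through $X$ and~$X'$. By the previous paragraph and (a), this identification restricts to an automorphism $g$ of $V_{10}$. Hence $\phi$ extends to an isomorphism $M\to M'$, with $g(\cU_x)=\cU_{\phi(x)}$ for all $x\in M$.

Every $\Sigma_u$ meets $\P(W)$, so $\bigcup_{x\in M}\cU_x$ is the whole isotropic cone of $V_{10}$, and likewise for~$M'$. Thus $g$ is a similitude. It preserves the family $\Sigma$, hence acts on it as an element of $\Spin(10)$. This element takes $M$ to $M'$, hence $W$ to~$W'$.
\end{proof}

\subsection{Lagrangian subspaces}\label{ss-lag}
Let $V_{12}$ be the orthogonal sum of $V_{10}$ and a hyperbolic plane, let $\bQ\subset\P(V_{12})$ be its quadric, and let $e,f\in\bQ$ be the isotropic lines of that plane. A half-spin representation $\bS$ of $\Spin(12)$ has dimension~32 and carries an invariant symplectic form. For $v\in\bQ$, let
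\begin{equation*}
F_v\subset\bS
\end{equation*}
be the kernel of Clifford multiplication by~$v$. These spaces are Lagrangian, and they are the fibers of a spinor bundle $\cF$ on~$\bQ$. For $v\ne w$, the intersection $F_v\cap F_w$ has dimension~8 if $v$ and $w$ are orthogonal, and is zero otherwise. The group $\Spin(12)$ is transitive on ordered pairs of non-orthogonal points.

We choose $\bS$ so that, under $\Spin(10)$,
\begin{equation*}
\bS=F_e\oplus F_f=S\oplus S^\vee.
\end{equation*}
The unipotent radical of the stabilizer of $f$ is the vector group $V_{10}$. It acts simply transitively on $\bQ\smallsetminus f^\perp$, and we write $e_u$ for the translate of $e$ by~$u$. It acts trivially on $F_f$ and on $\bS/F_f$, so its action on $\bS$ is given by a non-zero equivariant linear map $V_{10}\to\Sym^2\!S^\vee$. After rescaling, this map is $u\mapsto q_u$. In other words,
\begin{equation}\label{eq-graph}
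F_{e_u}=\{(s,q_u(s,-))\mid s\in S\}.
\end{equation}

Pairs $(W,q)$, with $W\subset S$ and $q\in\Sym^2\!W^\vee$, correspond bijectively to Lagrangian subspaces
\begin{equation*}
A=\{(s,\xi)\in W\oplus S^\vee\ \mid\ \xi\vert_W=q(s,-)\}\subset\bS
\end{equation*}
(\cite[Proposition~C.1 and Lemma~C.2]{DK}). We have
\begin{equation}\label{eq-kernels}
A\cap F_f=W^\perp\qquad\text{and}\qquad A\cap F_{e}=\Ker(q).
\end{equation}
Set $X_{A,f}:=\Sigma\cap\P(W)\cap\{q=0\}$. The stabilizer of $f$ acts on pairs $(W,q)$ through $\Spin(10)$, rescalings of~$q$, and the translations $q\mapsto q+q_u\vert_W$. None of these changes the isomorphism class of $X_{A,f}$, so the following definition makes sense up to isomorphism.

\begin{defi}
For $A\in\LGr(\bS)$ and $v\in\bQ$, we set $X_{A,v}:=X_{gA,f}$, where $g\in\Spin(12)$ takes $v$ to~$f$. We also set
\begin{equation*}
Y_A^k:=\{v\in\bQ\mid\dim(A\cap F_v)=k\}.
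\end{equation*}
\end{defi}

By \eqref{eq-kernels}, the expected dimension of $X_{A,v}$ for $v\in Y_A^k$ is $9-k$. Fivefolds thus correspond to points of~$Y_A^4$.

Exchanging $e$ and $f$, we see that $X_{A,e}$ is the intersection of the spinor tenfold $\Sigma^\vee\subset\P(S^\vee)$ with the quadric that $A$ defines on its projection to~$F_f$. By \cite[Proposition~C.1]{DK}, this is the projective dual $Q^\vee$ of the quadric $Q=\{q=0\}\subset\P(W)\subset\P(S)$. Hence
\begin{equation}\label{eq-dual}
X_{A,f}=\Sigma\cap Q\qquad\text{and}\qquad X_{A,e}\simeq\Sigma^\vee\cap Q^\vee ,
\end{equation}
where $Q^\vee$ has span $\Ker(q)^\perp$ and kernel $W^\perp$.

\subsection{The fourth degeneracy locus}

\begin{prop}\label{prop-count}
For a general Lagrangian subspace $A\subset\bS$, the set $Y_A^4$ has exactly $14784$ points.
\end{prop}

\begin{proof}
The Lagrangian subspaces meeting $A$ in dimension $k$ form a smooth locally closed subvariety $\Omega_A^k\subset\LGr(\bS)$ of codimension $k(k+1)/2$. By Kleiman's theorem for the group $\mathrm{Sp}(\bS)$, the map $v\mapsto F_v$ is transverse to all the $\Omega_A^k$ when $A$ is general. So $Y_A^k$ is empty for $k\geq5$, and $Y_A^4$ is finite and reduced. The closure of $\Omega_A^4$ is the Schubert variety of the strict partition $(4,3,2,1)$. With $c_i:=c_i(\cF^\vee)$, Pragacz' Pfaffian formula (\cite[Section~6]{Pr}) reads
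\begin{equation}\label{eq-pf}
[Y_A^4]=\sigma_{43}\sigma_{21}-\sigma_{42}\sigma_{31}+\sigma_{41}\sigma_{32},
\quad\text{where}\quad
\sigma_{ij}=c_ic_j+2\sum_{k=1}^j(-1)^kc_{i+k}c_{j-k}.
\end{equation}

Let $h$ be the hyperplane class of $\bQ$ and let $\eta\in H^{10}(\bQ)$ be the difference of the classes of the two families of 5-planes. We have $h^{10}=2$, $h\eta=0$, and $\eta^2=-2$. If $\cF'$ is the other spinor bundle, there is an exact sequence
\begin{equation*}
0\to\cF\to\cO_\bQ^{\oplus32}\to\cF'(1)\to0,
\end{equation*}
and another with $\cF$ and $\cF'$ exchanged (\cite{Ot}). Hence $\ch(\cF)+\ch(\cF')=64/(1+\exp h)$. A reflection of $V_{12}$ exchanges $\cF$ and $\cF'$, fixes~$h$, and takes $\eta$ to~$-\eta$, so $\ch(\cF)-\ch(\cF')=a\eta$ for some number~$a$. The two bundles are exceptional and mutually orthogonal (\cite{Ka}), so Riemann--Roch gives
\begin{equation*}
2=\chi(\cF-\cF',\cF-\cF')=-a^2\eta^2=2a^2.
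\end{equation*}
For a suitable choice of the sign of $\eta$, we obtain
\begin{equation*}
\ch(\cF^\vee)=16+16\tanh(h/2)+\eta/2.
\end{equation*}
The power sums of the Chern roots therefore vanish in positive even degrees, and in degrees $1,3,5,7$ they are $8h$, $-4h^3$, $8h^5+60\eta$, and $-34h^7$. Newton's identities give
\begin{equation*}
(c_1,\dots,c_7)=(8h,\ 32h^2,\ 84h^3,\ 160h^4,\ 232h^5+12\eta,\ 264h^6,\ 242h^7),
\end{equation*}
whence
\begin{align*}
\sigma_{21}&=88h^3,&\sigma_{31}&=352h^4,&\sigma_{32}&=592h^5+24\eta,\\
\sigma_{43}&=2332h^7,&\sigma_{42}&=1936h^6,&\sigma_{41}&=816h^5-24\eta.
\end{align*}
Substituting into \eqref{eq-pf}, we get $6816h^{10}-576\eta^2=13632+1152=14784$.
\end{proof}

\begin{coro}\label{cor-K}
For a general $4$-dimensional subspace $K\subset S$, the map $V_{10}\to\Sym^2\!K^\vee$ given by $u\mapsto q_u\vert_K$ is an isomorphism.
\end{coro}

\begin{proof}
The condition is open, so one example suffices. Take $A$ general. Since $Y_A^4$ is non-empty, we may assume $e\in Y_A^4$ after acting by $\Spin(12)$. Set $K:=A\cap F_e$. The normal space to $\Omega_A^4$ at $F_e$ is $\Sym^2\!K^\vee$. By \eqref{eq-graph}, the transversality noted in the previous proof says that $u\mapsto q_u\vert_K$ is surjective. Both spaces have dimension~10.
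\end{proof}

\section{The Torelli problem for fivefolds}\label{sec-torelli}

In this section, we compare the fivefolds $X_{A,v}$, for $v\in Y_A^4$, with one another. Recall that $\dim(\LGr(\bS))=136$.

\subsection{Pairs of points of the degeneracy locus}

\begin{lemm}\label{lem-orth}
If $A$ is general, no two distinct points of $Y_A^4$ are orthogonal.
\end{lemm}

\begin{proof}
We bound the dimension of the set of triples $(A,v,w)$ where $v,w\in Y_A^4$ are distinct and orthogonal. Set $K:=A\cap F_v$, $K':=A\cap F_w$, $J:=K\cap K'$, and $j:=\dim(J)$. Since $F_w$ is Lagrangian and $K\cap F_w=J$, the space $K^\perp\cap F_w$ has dimension $12+j$. We choose successively
\begin{itemize}
\item the pair $(v,w)$, with $19$ parameters;
\item the subspace $J\subset F_v\cap F_w$, with $j(8-j)$ parameters;
\item $K$ between $J$ and $F_v$, with $12(4-j)$ parameters;
\item $K'$ between $J$ and $K^\perp\cap F_w$, with $(4-j)(8+j)$ parameters;
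\item $A$ containing the $(8-j)$-dimensional isotropic space $K+K'$, with $(8+j)(9+j)/2$ parameters.
\end{itemize}
The total is $135-j(3j-1)/2$, which is less than $136$.
\end{proof}

\begin{prop}\label{prop-distinct}
If $A$ is general, the schemes $X_{A,v}$, for $v\in Y_A^4$, are pairwise non-isomorphic smooth spin GM fivefolds. A general spin GM fivefold is of this form.
\end{prop}

\begin{proof}
The variety $\cI_1:=\{(A,v)\mid v\in Y_A^4\}$ is a $\Spin(12)$-homogeneous fibration over~$\bQ$. Its fiber over $f$ is the variety of pairs $(W,q)$ with $W\subset S$ of dimension~12. So $\cI_1$ is irreducible of dimension $10+48+78=136$, and no proper closed subset of it dominates $\LGr(\bS)$. By Bertini's theorem, it follows that for $A$ general, all the $X_{A,v}$ are smooth fivefolds with smooth hulls.

By Proposition~\ref{prop-count}, $\cI_1$ itself dominates $\LGr(\bS)$. The preimage of a $\Spin(12)$-invariant dense open subset of $\LGr(\bS)$ therefore meets the fiber over $f$ in a dense open subset. This proves the last assertion.

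Let $\cI_2$ be the variety of triples $(A,v,w)$ where $v,w\in Y_A^4$ are not orthogonal. It is a homogeneous fibration over the 20-dimensional variety of pairs $(v,w)$. By \eqref{eq-kernels}, its fiber over $(f,e)$ parameterizes flags $K\subset W\subset S$ of dimensions $4$ and $12$, together with a non-degenerate quadratic form on $W/K$. Hence $\cI_2$ is irreducible of dimension $20+80+36=136$. In view of Lemma~\ref{lem-orth}, it is enough to show that the points of this fiber for which $X_{A,f}\simeq X_{A,e}$ are not dense.

Assume that they are. Fix a linear isomorphism $\iota\colon S^\vee\to S$ taking $\Sigma^\vee$ to~$\Sigma$. Since $\Gr(12,S)$ has dimension~48 and $\Spin(10)$ has dimension~45, there is a non-constant invariant rational function $\varphi$ on $\Gr(12,S)$. By \eqref{eq-dual} and Lemma~\ref{lem-hull}(b), we have
\begin{equation*}
\varphi(W)=\varphi(\iota(K^\perp))
\end{equation*}
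for a dense set of flags, hence for a general flag. The variety of triples $(K_1,K_2,W)$ with $K_1,K_2\subset W$ is irreducible. It dominates the flag variety by both projections, and it dominates $\Gr(4,S)^2$. Therefore $\varphi(\iota(K_1^\perp))=\varphi(\iota(K_2^\perp))$ for a general pair $(K_1,K_2)$. So $\varphi$ is constant, a contradiction.
\end{proof}

\subsection{Categories and Hodge structures}
For a smooth spin GM variety $X$ of dimension $n\ge4$, the category $\cK(X)\subset\mathrm{D^b}(X)$ is the orthogonal of an exceptional collection of $2(n-3)$ vector bundles. We need the following case of the duality theorem of Kuznetsov and Perry.

\begin{theo}[{\cite[Section~6]{KP}}]\label{th-KP}
Let $Q$ be a quadric of even rank in a linear subspace of $\P(S)$. If $X=\Sigma\cap Q$ and $X'=\Sigma^\vee\cap Q^\vee$ are smooth spin GM varieties of dimension at least~$4$, there is an equivalence $\cK(X)\simeq\cK(X')$ of Fourier--Mukai type.
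\end{theo}

\begin{theo}\label{th-torelli}
A general spin GM fivefold belongs to a set of $14784$ pairwise non-isomorphic smooth spin GM fivefolds such that, for any two members $X$ and $X'$, the categories $\cK(X)$ and $\cK(X')$ are equivalent and the polarized Hodge structures $H^5(X,\Z)$ and $H^5(X',\Z)$ are isomorphic.
\end{theo}

\begin{proof}
Take the fivefolds $X_{A,v}$, for $A$ general and $v\in Y_A^4$. By Propositions~\ref{prop-count} and~\ref{prop-distinct}, it only remains to compare their categories and Hodge structures. By Lemma~\ref{lem-orth}, any two distinct points of $Y_A^4$ can be moved to $f$ and~$e$. The corresponding fivefolds $X$ and $X'$ are then given by \eqref{eq-dual}, with $Q$ of rank~8, and Theorem~\ref{th-KP} applies.

The passage to Hodge structures is standard (compare \cite{OR} and \cite[Section~5]{Pe}). Exceptional objects contribute nothing to odd topological K-theory. The equivalence therefore induces an isomorphism $K^1_{\rm top}(X)\to K^1_{\rm top}(X')$ preserving Euler pairings. By the Lefschetz theorem, $H^\bullet(X,\Z)$ is torsion-free and its odd part is $H^5(X,\Z)$. So the Chern character identifies $K^1_{\rm top}(X)$ with $H^5(X,\Z)$, and the Euler pairing with the intersection form up to a universal sign. The same holds for~$X'$. The resulting isometry is induced by an algebraic class on $X\times X'$, so it respects the Hodge decompositions.
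\end{proof}

\section{Rationality in dimensions at least 7}\label{sec-rat}

\subsection{Projection from a Fano threefold}
Let $\cR_n$ be the variety of triples $(W,q,I)$, where $(W,q)\in\cP_n$ and $I\subset W$ is a 9-dimensional subspace on which $q$ vanishes. It is a vector bundle over a flag variety, hence is irreducible.

\begin{prop}\label{prop-proj}
Let $6\le n\le10$. The spin GM variety $X$ defined by a general point of $\cR_n$ is smooth and rational.
\end{prop}

\begin{proof}
Since $I$ is general, $Z:=\CS\cap\P(I)$ is a smooth prime Fano threefold of genus~7. The $(n+1)$-fold $M:=\CS\cap\P(W)$ is smooth away from the vertex of~$\CS$, which is not on~$Z$. The quadrics containing $\P(I)$ cut out on $M$ a linear system with base scheme~$Z$, and they generate the bundle $N^\vee_{Z/M}(2)$. This bundle has rank $n-2>3$, so a general one of these sections vanishes nowhere. Together with Bertini's theorem, this shows that $X$ is smooth. It is also connected, being an ample divisor in~$M$.

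Consider the projection from $\P(I)$,
\begin{equation*}
\pi\colon X\dashrightarrow\P(W/I)=\P^{n-3}.
\end{equation*}
A point $t\in\P(W/I)$ corresponds to a 10-dimensional space $W_t\supset I$. For $t$ general, the zero locus of $q$ in $W_t$ is the union of $I$ and another hyperplane~$I_t$. When $(W,q,I,t)$ is general, $(I,I_t)$ is a general pair of hyperplanes in a general 10-dimensional subspace of $S\oplus\C$. Hence $\CS\cap\P(I_t)$ is a smooth prime Fano threefold of genus~7, and it is the closure of $\pi^{-1}(t)$.

Now take for $t$ the generic point. We obtain a smooth Fano threefold $Z_t$ over the field $\mathbf k:=\C(\P^{n-3})$, geometrically prime of genus~7, whose function field is $\C(X)$. The complex threefold $Z$ contains a line~$\ell$. The line $\ell_{\mathbf k}$ meets the hyperplane $\P(I_t)\subset\P(W_t)$ in at least one $\mathbf k$-point, and this point lies on~$Z_t$. By \cite[Theorem~1.1]{KPr}, a form of a prime Fano threefold of genus~7 over a field of characteristic zero is rational as soon as it has a rational point. So $\C(X)$ is purely transcendental over~$\mathbf k$, hence over~$\C$.
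\end{proof}

\subsection{Quadrics of corank 4}

\begin{theo}\label{th-rat}
Every smooth spin GM variety of dimension $n\geq7$ is rational.
\end{theo}

\begin{proof}
We first show that the map
\begin{equation}\label{eq-dom}
\cR_n\times V_{10}\longrightarrow\cP_n,\qquad (W,q,I,u)\longmapsto(W,q+q_u\vert_W),
\end{equation}
is dominant. By Corollary~\ref{cor-K}, a general $W$ contains a 4-dimensional subspace $K$ for which the restriction $V_{10}\to\Sym^2\!K^\vee$ is bijective. Let $D\subset\Sym^2\!W^\vee$ be the variety of forms of corank~4 and choose $q_0\in D$ with kernel~$K$. Then $D$ is smooth at $q_0$ with normal space $\Sym^2\!K^\vee$. The sum map $D\times V_{10}\to\Sym^2\!W^\vee$ is therefore submersive at $(q_0,0)$, hence dominant. Every form in $D$ has an isotropic subspace of dimension
\begin{equation*}
4+\left\lfloor\tfrac{n+3}{2}\right\rfloor\ge9,
\end{equation*}
so \eqref{eq-dom} is dominant.

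The pairs $(W,q)$ and $(W,q+q_u\vert_W)$ define the same variety. By Proposition~\ref{prop-proj}, the spin GM varieties parameterized by a dense open subset of $\cP_n$ are thus rational. Rationality specializes in smooth projective families (\cite[Theorem~1]{KoT}) and $\cP_n$ is irreducible, so all the smooth ones are rational.
\end{proof}

\section{Irrationality in dimension 5}\label{sec-irr}

\subsection{Quantum cohomology of the fivefolds}
In this section, $t$ is the Novikov variable and $\star$ is the small quantum product.

\begin{lemm}\label{lem-hodge}
Let $X$ be a smooth spin GM fivefold. Its even cohomology is $\C[H]/(H^6)$, its odd cohomology is $H^5(X)$, and $H^{4,1}(X)\neq0$.
\end{lemm}

\begin{proof}
By deformation invariance, we may assume that $X$ is general. The first two statements follow from the Lefschetz theorem and Poincar\'e duality, since $\Sigma$ has no odd cohomology and $b_2(\Sigma)=b_4(\Sigma)=1$. Twisting the normal sequence of $X$ in $\Sigma$ by $K_X=-2H$, we get
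\begin{equation*}
0\to\Omega^4_X\to{\textstyle\bigwedge^3}\cU\vert_X\to\cO_X(-H)^{\oplus4}\oplus\cO_X\to0.
\end{equation*}
A section of the middle term is an element of $\bigwedge^3V_{10}$ lying in $\bigwedge^3\cU_x$ for all $x\in X$. It vanishes by Lemma~\ref{lem-hull}(a). Hence $H^0(X,\cO_X)$ injects into $H^1(X,\Omega_X^4)$.
\end{proof}

The next computation involves the polynomial
\begin{equation*}
P(x):=34x^3+51x^2+27x+5
\end{equation*}
of Ap\'ery's recurrence. Its relation with $\Sigma$ and Fano threefolds of genus~7 is well known (see~\cite{G}); we derive the equations in the form we need.

\begin{prop}\label{prop-qh}
Let $X$ be a smooth spin GM fivefold. The operator $H\star$ vanishes on $H^5(X)$, and its characteristic polynomial on the even cohomology is
\begin{equation*}
\lambda^2(\lambda^4-136\,t\lambda^2+16\,t^2).
\end{equation*}
\end{prop}

\begin{proof}
Since $X$ has index~2, the coefficient of $t^d$ in $H\star$ maps $H^5(X)$ to $H^{7-4d}(X)=0$. For the second statement, we may assume that $X$ is ordinary, by the deformation invariance of Gromov--Witten invariants.

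We start on $\Sigma$, with hyperplane class~$h$. Its Schubert classes $\tau_\mu$ are indexed by strict partitions with parts at most~4. By the quantum Chevalley formula (\cite{KrT}), $h\star\tau_\mu$ is the sum of the $\tau_{\mu'}$ over all such partitions $\mu'$ obtained by adding a box to~$\mu$, plus $t\,\tau_{\mu\smallsetminus\{4,3\}}$ if $\mu$ has parts $4$ and~$3$.

Set $\theta:=t\,d/dt$, and set the loop parameter of the quantum connection equal to~1. The inverse of the fundamental solution (\cite[Chapter~10]{CK}) attaches to each class $\gamma$ a series $y_\gamma=t^h(\gamma+O(t))$, in a $\C[t]$-linear way, such that $\theta y_\gamma=y_{h\star\gamma}$ for $\gamma\in H^\bullet(\Sigma)$. The series $y$ attached to the unit is the $J$-function. Write $y_\mu$ for $y_{\tau_\mu}$ and set $w:=y_{21}$. The Chevalley formula gives successively
\begin{align*}
y_3&=\theta^3y-w,& y_{31}&=\theta w,& y_4&=\theta^4y-2\theta w,\\
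y_{41}&=\theta^5y-2\theta^2w,& y_{32}&=3\theta^2w-\theta^5y,& y_{42}&=\theta^6y-2\theta^3w,\\
y_{321}&=5\theta^3w-2\theta^6y,& y_{421}&=5\theta^4w-2\theta^7y,& y_{43}&=3\theta^7y-7\theta^4w.
\end{align*}
From $y_{431}=\theta y_{421}=\theta y_{43}-ty$, we get $12y_{431}=(\theta^8-5t)y$ and
\begin{equation}\label{eq-A}
12\theta^5w=(5\theta^8-t)y.
\end{equation}
The three remaining relations are $y_{432}=\theta y_{431}-t\theta y$, $y_{4321}=\theta y_{432}-t\theta^2y$, and $\theta y_{4321}=tw$. Since $5(\theta+1)^3+12\theta(\theta+1)^2+12\theta^2(\theta+1)=P(\theta)-5\theta^3$, they give
\begin{equation}\label{eq-B}
12tw=\theta^{11}y-t\bigl(P(\theta)-5\theta^3\bigr)y.
\end{equation}

Now restrict the coefficients to $X$. Write $y\vert_X=\sum_{d\ge0}a_dt^{H+d}$ and $x:=H+d$. For $d\geq1$, the class $x$ is invertible, and eliminating $w$ from \eqref{eq-A} and \eqref{eq-B} yields
\begin{equation}\label{eq-rec}
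(x+1)^{11}a_{d+1}=P(x)a_d-x^{-5}a_{d-1}.
\end{equation}
The leading term of \eqref{eq-A} is the equality $12h^5\tau_{21}=5h^8$ on~$\Sigma$. As $[X]=2h^5$ and $H^6(X)=\C H^3$, it implies $12\tau_{21}\vert_X=5H^3$. Then \eqref{eq-B} gives
\begin{equation}\label{eq-init}
(H+1)^{11}a_1=P(H).
\end{equation}

Since $X$ has index~2, the quantum Lefschetz theorem (\cite{Ki}) holds with no change of variables. It says that the $J$-function of $X$ is $\sum b_dt^{H+d}$, where
\begin{equation*}
b_d=a_d\prod_{j=1}^d(H+j)^4\prod_{j=1}^{2d}(2H+j).
\end{equation*}
In passing from $d$ to $d+1$, this product acquires the factor $2(2x+1)(x+1)^5$. With $b_{-1}:=0$, the relations \eqref{eq-rec} and \eqref{eq-init} become
\begin{equation*}
(x+1)^6b_{d+1}=2(2x+1)P(x)b_d-4(2x+1)(2x-1)b_{d-1}\qquad\text{for all }d\ge0.
\end{equation*}
Since moreover $H^6=0$, the $J$-function of $X$ is annihilated by
\begin{equation*}
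\theta^6-2t(2\theta+1)P(\theta)+4t^2(2\theta+1)(2\theta+3).
\end{equation*}
Give $\theta$ weight~1 and $t$ weight~2. The part of top weight of this operator is a relation in quantum cohomology (\cite[Theorem~10.3.1]{CK}), so that
\begin{equation*}
H^{\star6}-136\,tH^{\star4}+16\,t^2H^{\star2}=0.
\end{equation*}
By Lemma~\ref{lem-hodge}, the classes $1,H,\dots,H^{\star5}$ form a basis of the even cohomology over $\C[t]$. This relation is therefore the characteristic polynomial.
\end{proof}

\subsection{Hodge atoms}
We recall what we need from \cite{KKPY}. Let $Y$ be a smooth projective variety. Its big quantum product is defined over a non-archimedean analytic base, which we restrict to the locus of Hodge classes. On this locus, quantum multiplication by the Euler element preserves the span of the Hodge classes and each of the spaces $\bigoplus_{p-q=k}H^{p,q}(Y)$. We call its generalized eigenspaces at a general point the {\sf atoms} of~$Y$. For an atom~$\alpha$, let $\rho(\alpha)$ be the dimension of its intersection with the span of the Hodge classes, and let $\nu(\alpha)$ be the dimension of its part with $p-q=3$.

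\begin{theo}[{\cite{I1,I2}, \cite[Theorem~4.5 and Section~5]{KKPY}}]\label{th-blowup}
Let $\widetilde Y$ be the blow up of $Y$ along a smooth subvariety $Z$ of codimension $r\geq2$. The list of the pairs $(\rho,\nu)$ for the atoms of $\widetilde Y$ consists of the list for $Y$ and $r-1$ copies of the list for~$Z$.
\end{theo}

\begin{theo}[{\cite[Theorem~5.6]{At}}]\label{th-threefold}
If $\alpha$ is an atom of a smooth projective threefold and $\nu(\alpha)>0$, then $\rho(\alpha)\geq4$.
\end{theo}

A proof of Theorem~\ref{th-threefold} is given in Appendix~\ref{app}.

\begin{theo}\label{th-irr}
No smooth spin GM fivefold is ruled. In particular, none is rational.
\end{theo}

\begin{proof}
Let $X$ be such a fivefold. At a point of the small quantum locus with $t\ne0$, the Euler element is $2H$. By Proposition~\ref{prop-qh}, its generalized kernel contains $H^5(X)$ and meets the span of the Hodge classes in dimension~2. At a nearby general point, this generalized eigenspace deforms to a sum of atoms. Since $H^{4,1}(X)\neq0$ (Lemma~\ref{lem-hodge}), one of these atoms has $\nu>0$ and $\rho\le2$.

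Varieties of dimension at most~2 have no classes with $p-q=3$. By Theorem~\ref{th-threefold}, no variety of dimension at most~3 has an atom with $\nu>0$ and $\rho\le2$. By Theorem~\ref{th-blowup} and weak factorization (\cite{AKMW}), the existence of such an atom is therefore a birational invariant of smooth projective fivefolds.

Assume that $X$ is birationally isomorphic to $Y\times\P^1$, with $Y$ a smooth projective fourfold. Then $Y$ is rationally connected, because $X$ is Fano. Hence $H^{3,0}(Y)=0$ and, by duality, $H^{4,1}(Y)=0$. So all atoms of $Y\times\P^1$ have $\nu=0$, a contradiction.
\end{proof}

\appendix
\section{Atoms of threefolds with a holomorphic 3-form}\label{app}

\begin{proof}[Proof of Theorem~\textup{\ref{th-threefold}}]
Let $T$ be the threefold. Since $H^{3,0}(T)\ne0$, it has a minimal model~$T_0$, with isolated terminal singularities and nef canonical class. By Theorem~\ref{th-blowup} and weak factorization, the pairs $(\rho,\nu)$ with $\nu>0$ are birational invariants of threefolds. We may therefore assume that there is a morphism $\pi\colon T\to T_0$ which is an isomorphism over the smooth locus of~$T_0$. Let $E$ be its exceptional set. We have $K_T=\pi^*K_{T_0}+D$, where $D$ is an effective $\mathbf Q$-divisor supported on~$E$.

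Let $\gamma\in H^k(T)$, with $k\geq3$, be a class whose restriction to $E$ is zero. We claim that all genus-zero Gromov--Witten invariants of class $\beta\ne0$ with an insertion $\gamma$ vanish. By \cite{LT}, we may compute them with any almost complex structure tamed by a K\"ahler form~$\omega$.

The class $\gamma$ is Poincar\'e dual to a smooth singular cycle $\Gamma$ in $T\smallsetminus E$, of real dimension at most~3. Choose a closed neighborhood $N$ of $E$ disjoint from~$\Gamma$. Let $J$ be a tame almost complex structure which agrees with the complex structure on $N$ and is generic elsewhere, so that all simple $J$-holomorphic spheres not contained in $N$ are regular (\cite[Section~3.2]{MS}). By Gromov compactness, if $J$ is close enough to the complex structure, every $J$-holomorphic sphere of area at most $\omega(\beta)$ is homologous to an effective curve.

Let $C$ be such a sphere, simple and not contained in~$N$. Then $\pi^*K_{T_0}\cdot C\geq0$ because $K_{T_0}$ is nef, and $D\cdot C\geq0$ by positivity of intersections. The moduli space of unparameterized spheres at $C$ has real dimension $-2K_T\cdot C\le0$. So there are at most countably many such spheres and, since $2+3<6$, a small perturbation of $\Gamma$ avoids all of them as well as~$N$. The cycle $\Gamma$ is then disjoint from the image of every $J$-holomorphic stable map of genus zero and class~$\beta$. This proves the claim.

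Big quantum multiplication by $\gamma$ is therefore the cup product. If $\tau_0$ is the component of the Euler element in $H^0(T)$, it follows that $\gamma$ lies in the atom $\alpha_0$ with eigenvalue~$\tau_0$. This applies to all of $H^{3,0}(T)$, because $\dim(E)\le2$ implies $F^3H^3(E)=0$. Hence $\alpha=\alpha_0$. It also applies to $\pi^*L^2$ and $\pi^*L^3$, where $L$ is ample on~$T_0$.

The Poincar\'e pairing is non-degenerate on the span of the Hodge classes, and quantum multiplication is self-adjoint. So the pairing is non-degenerate on the Hodge part of~$\alpha_0$. This part contains the isotropic plane spanned by $\pi^*L^2$ and $\pi^*L^3$, hence has dimension at least~4.
\end{proof}

\begin{thebibliography}{AKMW}

\bibitem[AKMW]{AKMW} Abramovich, D., Karu, K., Matsuki, K., W\l odarczyk, J., Torification and factorization of birational maps, {\it J. Amer. Math. Soc.} {\bf15} (2002), 531--572.

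\bibitem[ACG+]{ACG} Alexeev, B., Cavenaghi, L.F., Galindo, G., Georgiev, B., Katzarkov, L., Muniz Martins, P.A., On the atomic decomposition of complete intersection in flag varieties, eprint {\tt arXiv:2609.21914}.

\bibitem[At]{At} {\it $9\frac12$ Lectures in Atom Theory}, eprint {\tt arXiv:2612.15096}.

\bibitem[CK]{CK} Cox, D., Katz, S., {\it Mirror symmetry and algebraic geometry,} Math. Surveys Monogr. {\bf68}, Amer. Math. Soc., 1999.

\bibitem[DK]{DK} Debarre, O., Kuznetsov, A., Gushel--Mukai varieties: classification and birationalities, {\it Algebr. Geom.} {\bf5} (2018), 15--76.

\bibitem[G]{G} Golyshev, V., Classification problems and mirror duality, in {\it Surveys in geometry and number theory,} London Math. Soc. Lecture Note Ser. {\bf338}, Cambridge University Press, 2007.

\bibitem[IM1]{IM1} Iliev, A., Manivel, L., Fano manifolds of degree ten and EPW sextics, {\it Ann. Sci. \'Ec. Norm. Sup\'er.} {\bf44} (2011), 393--426.

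\bibitem[IM2]{IM2} \bysame, Fano manifolds of Calabi--Yau type, eprint {\tt arXiv:1102.3623}.

\bibitem[I1]{I1} Iritani, H., Quantum cohomology of blowups, eprint {\tt arXiv:2307.13555}.

\bibitem[I2]{I2} \bysame, Notes on the decomposition theorem for blowups, eprint {\tt arXiv:2604.10028}.

\bibitem[Ka]{Ka} Kapranov, M., On the derived categories of coherent sheaves on some homogeneous spaces, {\it Invent. Math.} {\bf92} (1988), 479--508.

\bibitem[KKPY]{KKPY} Katzarkov, L., Kontsevich, M., Pantev, T., Yu, T.Y., Birational invariants from Hodge structures and quantum multiplication, eprint {\tt arXiv:2508.05105}.

\bibitem[Ki]{Ki} Kim, B., Quantum hyperplane section theorem for homogeneous spaces, {\it Acta Math.} {\bf183} (1999), 71--99.

\bibitem[KoT]{KoT} Kontsevich, M., Tschinkel, Yu., Specialization of birational types, {\it Invent. Math.} {\bf217} (2019), 415--432.

\bibitem[KrT]{KrT} Kresch, A., Tamvakis, H., Quantum cohomology of orthogonal Grassmannians, {\it Compos. Math.} {\bf140} (2004), 482--500.

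\bibitem[KP]{KP} Kuznetsov, A., Perry, A., Categorical cones and quadratic homological projective duality, {\it Ann. Sci. \'Ec. Norm. Sup\'er.} {\bf56} (2023), 1--57.

\bibitem[KPr]{KPr} Kuznetsov, A., Prokhorov, Yu., Rationality of Fano threefolds over non-closed fields, {\it Amer. J. Math.} {\bf145} (2023), 335--411.

\bibitem[LT]{LT} Li, J., Tian, G., Comparison of algebraic and symplectic Gromov--Witten invariants, {\it Asian J. Math.} {\bf3} (1999), 689--728.

\bibitem[Ma]{Ma} Manivel, L., Double spinor Calabi--Yau varieties, {\it \'Epijournal G\'eom. Alg\'ebrique} {\bf3} (2019).

\bibitem[MS]{MS} McDuff, D., Salamon, D., {\it $J$-holomorphic curves and symplectic topology,} second edition, Amer. Math. Soc. Colloq. Publ. {\bf52}, 2012.

\bibitem[Mu]{Mu} Mukai, S., Curves and symmetric spaces, I, {\it Amer. J. Math.} {\bf117} (1995), 1627--1644.

\bibitem[Ot]{Ot} Ottaviani, G., Spinor bundles on quadrics, {\it Trans. Amer. Math. Soc.} {\bf307} (1988), 301--316.

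\bibitem[OR]{OR} Ottem, J.C., Rennemo, J.V., A counterexample to the birational Torelli problem for Calabi--Yau threefolds, {\it J. Lond. Math. Soc.} {\bf97} (2018), 427--440.

\bibitem[Pe]{Pe} Perry, A., The integral Hodge conjecture for two-dimensional Calabi--Yau categories, {\it Compos. Math.} {\bf158} (2022), 287--333.

\bibitem[Pr]{Pr} Pragacz, P., Algebro-geometric applications of Schur $S$- and $Q$-polynomials, in {\it Topics in invariant theory,} 130--191, Lecture Notes in Math. {\bf1478}, Springer, 1991.

\end{thebibliography}
\end{document}
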